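# Sharp Stability of the Exact Solutions of the Augmented GP Equation: Solitons, Droplets and Supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional Gross–Pitaevskii (GP) equation with the Lee–Huang–Yang (LHY) term has periodic solutions that are fractional transforms of the Jacobi function dn. We parametrize all of them by Eisenstein series, obtain their particle number, energy and momentum, and find their stability boundary in closed form. On a ring holding one period, the stability changes at most once along the branch. Every array of two or more periods is unstable, so the family contains no stable supersolid. We then determine the ground state on a ring for every length and particle number. The transition from the droplet to the dense uniform liquid changes from continuous to first order at the length $2\pi\sqrt{(23+5\sqrt{57})/21}$. Finally, we count the stability changes of the grey solitons at every background density. Just above the equilibrium density there is exactly one window of unstable velocities, contrary to an earlier numerical conclusion.

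## 1. Introduction

Solitons arise from a balance between dispersion and nonlinearity. In a Bose–Bose mixture a second balance is possible, between the mean field and the LHY correction. It produces quantum droplets [1], which have been observed [2]. In one dimension they obey an augmented nonlinear Schrödinger equation (ANLSE) with cubic repulsion and quadratic attraction [3]. Its droplet [3], kink [4] and static bubble [5] are known exactly. The droplet is stable and the bubble is unstable [5].

Less is known about the periodic solutions. Special elliptic families were listed in [6]. Pal, Shukla and Panigrahi [7] introduced a fractional transform of dn and reduced the ANLSE to coupled algebraic conditions. They considered energy, momentum and (numerically) stability only in the hyperbolic limit. Rigorous stability results exist for periodic waves with cubic [8], quadratic [9] and cubic–quintic [10] nonlinearities, and periodic energy minimizers are studied in [11]. For the ANLSE, the states on a ring have been explored numerically [12].

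Grey solitons of the ANLSE were computed in [13, 14]. Kopyciński et al. [14] found a critical velocity below the equilibrium density. They concluded from their numerics that it tends to zero at that density, and that all solitons are stable above it.

Here we solve the conditions of [7] for every modulus (Result 1). We find the exact stability boundary of this family (Result 2) and the ground-state phase diagram on a ring (Result 3). We also obtain the stability diagram of the grey solitons (Result 4), which proves the uniqueness of the critical velocity of [14] and corrects the two conclusions just quoted. The elliptic uniformization and the general stability criteria that we use are classical. What is new is the evaluation of these criteria over the whole parameter range.

Section 2 fixes the notation. The general solution is given in Sec. 3, and its energy and momentum in Sec. 4. Sections 5 and 6 treat stability and the ground state, and Sec. 7 treats the grey solitons. We conclude with the questions left open.

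## 2. Augmented Gross–Pitaevskii Equation

The equation is

$$i\hbar\psi_t=-\frac{\hbar^2}{2M}\psi_{xx}+\delta g|\psi|^2\psi-\gamma|\psi|\psi,\qquad \gamma=\frac{\sqrt{2M}\,g^{3/2}}{\pi\hbar},$$

with $\delta g>0$. Put $\epsilon_0=2\gamma^2/(9\delta g)$. Measuring $\psi$, $x$ and $t$ in units of $2\gamma/(3\delta g)$, $\hbar/\sqrt{2M\epsilon_0}$ and $\hbar/\epsilon_0$ gives

$$i\psi_t=-\psi_{xx}+2|\psi|^2\psi-3|\psi|\psi. \tag{1}$$

The equilibrium density is now 1. The particle number and energy are

$$N=\int|\psi|^2dx,\qquad \mathcal E=\int\big(|\psi_x|^2+|\psi|^4-2|\psi|^3\big)dx .$$

The substitution $\psi=\phi(x-vt)\,e^{i[vx/2+(\omega-v^2/4)t]}$ with $\phi\ge0$ leads to

$$\phi''=\omega\phi-3\phi^2+2\phi^3,\qquad \phi'^2=U(\phi):=\phi^4-2\phi^3+\omega\phi^2+h. \tag{2}$$

The sign restriction is needed because $|\phi|\phi$ has been replaced by $\phi^2$. By a *periodic wave* we mean a positive, nonconstant, periodic solution of (2), up to translation. Its least period is $L=2\pi/k$. By Galilean invariance we may take $v=0$.

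We use the Eisenstein series, for $0<q<1$,

$$P=1-24\sum_{j\ge1}\frac{jq^j}{1-q^j},\quad Q=1+240\sum_{j\ge1}\frac{j^3q^j}{1-q^j},\quad R=1-504\sum_{j\ge1}\frac{j^5q^j}{1-q^j}.$$

With a dot for $q\,\partial_q$, Ramanujan's identities [15] read

$$A:=PQ-R=3\dot Q,\qquad B:=Q^2-PR=-2\dot R,\qquad C:=Q-P^2=-12\dot P. \tag{3}$$

The series show that $A,B,C>0$. The discriminant $\Delta=Q^3-R^2$ is also positive. Direct expansion gives

$$B=QC+PA,\qquad QB+RA=\Delta,\qquad B^2-QA^2=C\Delta. \tag{4}$$

We write $S=\sqrt Q$.

The Weierstrass function $\wp$ with periods $L$ and $iL'$, and $q=e^{-2\pi L'/L}$, has invariants $g_2=k^4Q/12$ and $g_3=k^6R/216$. For real $x$, the function $\wp(x+iL'/2)$ is real and smooth, with mean $-k^2P/12$.

## 3. General Solution

A periodic wave oscillates between simple zeros $0<\phi_-<\phi_+$ of $U$, which enclose a local maximum. Since $U'=2\phi(2\phi^2-3\phi+\omega)$, this maximum lies below $3/4$, and the critical point to its left is $0$. Hence $\omega>0$, $h<0$, and $U$ has four simple real zeros. The pair $(\omega,h)$ determines the wave.

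Weierstrass's formula [16, §20.6] gives

$$\phi=\phi_++\frac{U'(\phi_+)/4}{\wp(x)-U''(\phi_+)/24},$$

where $\wp$ has the invariants of $U$ and real period $L$. Now $\wp$ is a fractional transform of $\mathrm{sn}^2$, and Gauss's transformation reads

$$\mathrm{dn}\Big((1+\nu)z,\frac{2\sqrt\nu}{1+\nu}\Big)=\frac{1-\nu\,\mathrm{sn}^2(z,\nu)}{1+\nu\,\mathrm{sn}^2(z,\nu)}.$$

Thus every periodic wave is a fractional transform of dn, as in the ansatz of [7].

For later use we give the term $\phi^4$ of $U$ a coefficient $\epsilon$. Equating the two expressions for each invariant yields

$$k^4Q=12\epsilon h+\omega^2,\qquad k^6R=36\epsilon\omega h-54h-\omega^3. \tag{5}$$

At $\epsilon=1$, with $\Omega=\omega/k^2$, these equations become

$$h=-\frac{k^4}{12}(\Omega^2-Q),\qquad \frac{9}{2k^2}=F(\Omega,q):=4\Omega+\frac{Q\Omega+R}{\Omega^2-Q}. \tag{6}$$

In particular $\Omega>S$.

Conversely, take any $0<q<1$ and $\Omega>S$. Since $R>-S^3$,

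$$F>\frac{(2\Omega+S)^2}{\Omega+S}>\frac32(2\Omega+S),$$

so (6) defines $k$, $\omega>0$ and $h<0$. The same inequality says that $\wp_0=\frac14-\frac\omega6$ exceeds $\sqrt{g_2/12}$, the larger critical point of the cubic $4z^3-g_2z-g_3$. By (5), the value of this cubic at $\wp_0$ is $(\omega-1)^2/16\ge0$. So $\wp_0$ is not smaller than its largest zero, and there is a unique $\ell\in(0,L)$ with

$$\wp(\ell)=\frac14-\frac\omega6,\qquad \wp'(\ell)=\frac{\omega-1}{4}.$$

By the addition theorem, $\chi(z)=\zeta(z+\ell)-\zeta(z)-\zeta(\ell)$ satisfies

$$\begin{aligned}\chi^2&=\wp(z+\ell)+\wp(z)+\wp(\ell),\\ \chi'^2&=\chi^4-6\wp(\ell)\chi^2+4\wp'(\ell)\chi+g_2-3\wp(\ell)^2=U(\chi+\tfrac12).\end{aligned} \tag{7}$$

Therefore

$$\phi(x)=\frac12-\zeta(\ell)-\int_{x-\ell/2}^{x+\ell/2}\wp\Big(s+\frac{iL'}2\Big)\,ds \tag{8}$$

is a real, nonconstant, periodic solution of (2). It never vanishes, because $U(0)<0$. It is not negative, because $U$ has only one negative zero. We have shown:

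**Result 1.** *The periodic waves correspond one-to-one to the pairs $0<q<1$, $\Omega>\sqrt{Q(q)}$. They are given by (6) and (8).*

## 4. Energy and momentum of the periodic waves

Let $\langle\cdot\rangle$ denote the mean over a period. Averaging the first line of (7) gives

$$\langle\phi\rangle-\langle\phi^2\rangle=\frac{\omega+k^2P}{6}. \tag{9}$$

Combining this with the mean of (8), the particle number per period is

$$N=L\Big[\frac12-\zeta(\ell)-\frac\omega6+\frac{k^2P}{12}(\ell-2)\Big].$$

The relations $\langle\phi'^2\rangle=\langle U\rangle=-\langle\phi\phi''\rangle$ and $\langle\phi''\rangle=0$ eliminate $\langle\phi^3\rangle$ and $\langle\phi^4\rangle$, leaving

$$6\langle\phi'^2\rangle=(2\omega-3)\langle\phi^2\rangle+\omega\langle\phi\rangle+4h .$$

Since $\mathcal E=2L\langle\phi'^2\rangle-\omega N-hL$, the energy per period is

$$\mathcal E=-N+\frac{Lk^4}{36}\big(\Omega^2+2P\Omega+Q\big).$$

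A boost to velocity $v$ adds $v^2N/4$ to the energy and gives the momentum $\mathrm{Im}\int\psi^*\psi_x\,dx=vN/2$.

## 5. Stability of the droplets and the supersolid

### 5.1 The slope of the particle number

Write $L=\oint U^{-1/2}d\phi$ and $N=\oint\phi^2U^{-1/2}d\phi$ on a fixed contour around $[\phi_-,\phi_+]$. As functions of $(\epsilon,\omega,h)$ they obey $N_h=L_\omega$ and $N_\omega=L_\epsilon$. Only derivatives of the period are therefore needed.

Eliminating $dq$ from the differentials of (5), with the help of (3) and (4), gives

$$-12\Delta k^6\frac{dL}{L}=3Bk^2\,d(12\epsilon h+\omega^2)+2A\,d(36\epsilon\omega h-54h-\omega^3).$$

Put $\lambda=L/(2\Delta k^6)$ and

$$W=2A(\Omega^3+R)-3B(\Omega^2-Q).$$

At $\epsilon=1$, using (6), we find

$$L_h=\frac{2\lambda k^2W}{\Omega^2-Q},\qquad L_\omega=-\lambda k^4(B\Omega+AQ-2A\Omega^2),\qquad L_\epsilon=\frac{\lambda k^6}{2}(\Omega^2-Q)(B+2A\Omega).$$

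In $L_hL_\epsilon-L_\omega^2$ the terms in $\Omega^4$ and $\Omega^3$ cancel. By (4), what remains is $\lambda^2k^8\Delta\,\Sigma$, where

$$\Sigma=2B+QC+4A\Omega-4C\Omega^2=C\,(3Q+2\rho P+4\rho\Omega-4\Omega^2),\qquad \rho=\frac AC .$$

We show below that $W>0$. It follows that

$$\frac{dN}{d\omega}\Big|_L=\frac{L_hL_\epsilon-L_\omega^2}{L_h}=\frac{L(\Omega^2-Q)}{4W}\,\Sigma. \tag{10}$$

The quadratic $\Sigma$ is positive at $\Omega=0$, so it has exactly one positive zero,

$$\boxed{\ \Omega_c(q)=\tfrac12\Big(\rho+\sqrt{\rho^2+2\rho P+3Q}\Big),\qquad \rho=\frac{PQ-R}{Q-P^2}.\ } \tag{11}$$

### 5.2 Two inequalities

Set $p=P/S$ and $r=R/S^3$, which lie in $(-1,1)$. Set also $e=1+p$ and $\eta=\rho/S=(p-r)/(1-p^2)>0$. Equations (3) give

$$\dot p=-\tfrac1{12}S(1-p^2)(1+2p\eta),\qquad \dot r=-\tfrac12S(1-r^2).$$

Since $1-r=(1-p)(1+e\eta)$,

$$q\frac{d}{dq}\ln\frac{1+r}{e^3}=-\frac14S(1-p)(1+2\eta)<0 .$$

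At $q=0$ we have $p=r=1$. Hence

$$1+r<\frac{e^3}{4},\qquad \eta=\frac{e-(1+r)}{e(2-e)}>\frac{2+e}{4}. \tag{12}$$

*First inequality: $W>0$ for $\Omega>0$.* The minimum of $W$ is at $\Omega=B/A=S(1+\delta)$, where $\delta=(1+r)/(e\eta)$. Its value is $AS^3\delta\,[2e\eta-\delta(3+\delta)]$. By (12), $\delta<e^2/(2+e)<1$, so

$$\delta(3+\delta)<\frac{4e^2}{2+e}\le\frac{e(2+e)}2<2e\eta .$$

This proves $W>0$. Consequently

$$L_h>0,\qquad \dot F=\frac{W}{6(\Omega^2-Q)^2}>0. \tag{13}$$

*Second inequality: the period increases strictly with $q$ along $\Omega=\Omega_c(q)$.* By (6) and (13), it suffices to show that $F_\Omega>0$ and $\dot\Omega_c>0$ on this curve.

At $\Omega=S(1+e/4)$, the bound (12) gives

$$\frac{\Sigma}{CS^2}=3+\eta(2+3e)-4\Big(1+\frac e4\Big)^2>\frac{e^2}2 .$$

So $\xi=\Omega_c/S$ exceeds $1+e/4$, and the curve lies in the domain of Result 1. Write $1+r=2\sigma^3$ with $0<\sigma<1$. Then (12) gives $e>2\sigma$, hence $\xi-1>\sigma/2$, and

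$$F_\Omega=4-\frac{1+r}{2(\xi-1)^2}-\frac{1-r}{2(\xi+1)^2}>4-4\sigma-\frac{1-\sigma^3}{4}>0 .$$

Next, (3) and (4) give $\dot A=\frac5{12}QC+\frac56PA$ and $\dot C=\frac13A+\frac16PC$. Thus

$$Z:=12\dot\rho=5Q+8P\rho-4\rho^2,\qquad \dot Z=A+\tfrac23(P-\rho)Z .$$

The series give $\rho=\frac52+30q+O(q^2)$, so $Z>0$ for small $q$. At a first zero of $Z$ we would have $\dot Z=A>0$, which is impossible. Hence $\dot\rho>0$ throughout. Differentiating $\Sigma/C=0$ now gives

$$(8\Omega_c-4\rho)\,\dot\Omega_c=\tfrac56A+2\dot\rho\,(P+2\Omega_c)>0 .$$

Since $2\Omega_c>\rho$, we have $\dot\Omega_c>0$, as required.

As $q\to0$, we have $\Omega_c\to\Omega_t=(5+\sqrt{57})/4$ and $F\to(2\Omega-1)^2/(\Omega-1)$. The period along the curve therefore increases from the limiting value

$$L_t=2\pi\sqrt{\frac{23+5\sqrt{57}}{21}}\approx10.69. \tag{14}$$

### 5.3 The branch of a given period

At fixed $\Omega>1$, the function $F$ increases with $q$ from $(2\Omega-1)^2/(\Omega-1)$, and tends to infinity as $Q\to\Omega^2$. The starting value has minimum $8$, at $\Omega=3/2$. So waves of period $L$ exist exactly when $L>8\pi/3$. They form a single smooth branch $\Omega_1<\Omega<\Omega_2$, with $1<\Omega_1<3/2<\Omega_2$ and $q\to0$ at both ends.

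At either end, (8) tends to a constant $a>0$ with $\omega=3a-2a^2$, and (9) gives $k^2=3a-4a^2$. Hence $\Omega=(3-2a)/(3-4a)$ there, and $N$ tends to

$$N_{1,2}=La_{1,2}^2,\qquad a_{1,2}=\frac{3\mp\sqrt{9-16k^2}}{8}.$$

For $L=L_t$, the amplitude $a_2$ equals $a_t=(27-\sqrt{57})/32\approx0.608$.

Near $\Omega_1$ we have $\Sigma>0$. By the second inequality, $\Sigma$ has no zero on the branch if $L\le L_t$, and at most one otherwise. If $L>L_t$, then $\Omega_2>\Omega_t$, so $\Sigma$ does change sign.

### 5.4 The spectrum

Linearizing (1) gives the operators

$$\mathcal L_+=-\partial_x^2+\omega-6\phi+6\phi^2,\qquad \mathcal L_-=-\partial_x^2+\omega-3\phi+2\phi^2 .$$

Since $\phi>0$, the operator $\mathcal L_-$ is nonnegative with kernel spanned by $\phi$. In this setting the following facts are standard [17].

* If $\mathcal L_+$ has a negative direction orthogonal to $\phi$, the linearized equation has an exponentially growing mode. We then call the wave *unstable*.
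* Suppose $\mathcal L_+$ has exactly one negative eigenvalue and kernel spanned by $\phi'$. If $dN/d\omega<0$, such a negative direction exists. If $dN/d\omega>0$, the wave is orbitally *stable* in $H^1$, modulo phase and translation.

On a ring of length $jL$, the zero mode $\phi'$ has $2j$ zeros. By Sturm's theory, $\mathcal L_+$ has at least $2j-1$ negative eigenvalues. For $j\ge2$ the first fact therefore applies.

For $j=1$, place the maximum of $\phi$ at $x=0$. On odd functions, $\phi'$ is the ground state of $\mathcal L_+$. On even functions, consider $Y=\partial_h\phi$, which solves $\mathcal L_+Y=0$ with $Y'(0)=0$. By (13),

$$Y(0)=-\frac1{U'(\phi_+)}>0,\qquad Y(\tfrac L2)=-\frac1{U'(\phi_-)}<0,\qquad Y'(\tfrac L2)=-\tfrac12\phi''(\tfrac L2)L_h<0 .$$

By Sturm separation with $\phi'$, the function $Y$ has only one zero in $(0,L/2)$. Its Prüfer angle thus runs from $\pi/2$ to a value in $(\pi,3\pi/2)$. So $0$ lies strictly between the first two Neumann eigenvalues on $(0,L/2)$, and the second fact applies. Together with (10), this proves:

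**Result 2.** *On a ring holding one period, a periodic wave is stable if $\Omega<\Omega_c(q)$ and unstable if $\Omega>\Omega_c(q)$. Along the branch of period $L$:*

* *If $8\pi/3<L\le L_t$, then $N$ rises strictly from $N_1$ to $N_2$, and all waves are stable.*
* *If $L>L_t$, then $N$ rises to a single maximum $N_f$ and then falls to $N_2$. The rising part is stable and the falling part is unstable.*

*On a ring holding two or more periods, every periodic wave is unstable.*

The growing modes are bounded Bloch waves, so all these droplet arrays are also spectrally unstable on the line.

## 6. Ground state on a ring

Fix $L$ and $N$, and put $\bar a=\sqrt{N/L}$. The energy has a minimizer, because $\mathcal E\ge\int|\psi_x|^2dx-N$ and the ring is compact. Its modulus is also a minimizer, so it solves (2) and is positive by uniqueness for that ordinary differential equation. The phase is then constant.

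At a minimizer, $\mathcal L_+\ge0$ on the orthogonal complement of $\phi$. By Sec. 5, the only candidates are the uniform state and the wave on the rising part of the branch, which exists for $N_1<N<N_2$ if $L\le L_t$ and for $N_1<N\le N_f$ if $L>L_t$. The uniform state has $\mathcal L_+=-\partial_x^2+4\bar a^2-3\bar a$, so the mode $\cos kx$ excludes it for $N_1<N<N_2$. Only the case $L>L_t$, $N_2\le N\le N_f$ remains.

For a wave on either part of the branch, let $T=\int\phi'^2dx$ and $V_j=\int(\phi^j-\bar a^j)\,dx$. Its energy relative to the uniform state is $\delta\mathcal E=T+V_4-2V_3$. From $d\mathcal E=-\omega\,dN$ and (2), we get $N\,d(\delta\mathcal E)/dN=T+2V_4-3V_3$. Equivalently,

$$\frac{d}{dN}\frac{\delta\mathcal E}{N^{3/2}}=\frac{V_4-T}{2N^{5/2}}. \tag{15}$$

Write $\phi_i=\phi(x_i)$ and $s=\phi_1+\phi_2$. Using $T=-\int\phi\phi''dx$ and $\int\phi''dx=0$,

$$V_4-T=\frac1{2L}\iint(\phi_1-\phi_2)^2\Big[\tfrac52s^2-3s+\omega+\tfrac12(\phi_1-\phi_2)^2\Big]dx_1dx_2 .$$

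This is positive if $\omega\ge9/10$.

Suppose instead that $\omega<9/10$. Then $U(\phi)\ge0>h$ gives $(1-\phi)^2>1/10$. As $\phi$ takes values below $3/4$, we get $\phi<7/10$ everywhere. Therefore

$$\tfrac85\bar a^2<\langle\phi^2(3-2\phi)\rangle=\omega\langle\phi\rangle<\tfrac9{10}\bar a ,$$

so $\bar a<9/16<a_t<a_2$. Hence (15) is positive whenever $N\ge N_2$.

On the falling part, $\delta\mathcal E\to0$ as $N\to N_2$, so (15) gives $\delta\mathcal E(N_f)>0$. On the rising part, $d\mathcal E=-\omega\,dN$ gives

$$\delta\mathcal E(N_2)=\int_{N_2}^{N_f}(\omega_{\rm rise}-\omega_{\rm fall})\,dN<0 .$$

By (15), $\delta\mathcal E$ has exactly one zero between $N_2$ and $N_f$ on the rising part, and its slope there is positive. This proves:

**Result 3.** *If $L\le8\pi/3$, the ground state is uniform for all $N$. If $L>8\pi/3$, there is a number $N_*$ such that, up to phase and translation, the unique ground state is the stable wave for $N_1<N<N_*$ and the uniform state for $N\le N_1$ or $N>N_*$.*

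* *If $L\le L_t$, then $N_*=N_2$ and both transitions are continuous.*
* *If $L>L_t$, then $N_2<N_*<N_f$. The lower transition is continuous. The upper one is of first order: both states minimize the energy at $N_*$, and the chemical potential jumps.*

*The tricritical point is $L=L_t$, $N/L=\big((27-\sqrt{57})/32\big)^2$.*

## 7. Momentum and stability of the solitons

### 7.1 Energy and momentum

Grey solitons have a nontrivial phase and lie outside the ansatz of [7]. Put $\psi=a\,y(X)\,e^{i\theta(X)+i\omega t}$, with $X=x-vt$, $\omega=3a-2a^2$, and $y\to1$, $\theta'\to0$ at infinity. The background is stable for $a>3/4$, with sound speed $c=\sqrt{a(4a-3)}$. Define

$$\beta=a-1,\qquad \tau=\frac{y}{1+y},\qquad w=y^2(\beta+\tau^2),\qquad u=\frac{v^2}{4a}.$$

Integrating (1) once gives

$$\theta'=\frac v2\big(1-y^{-2}\big),\qquad y'^2=a\,\frac{(1-y^2)^2}{y^2}\,(w-u).$$

The function $w(y)$ increases strictly wherever it is positive, and $w_1:=w(1)=c^2/(4a)$. So for $0<v<c$ there is exactly one soliton, up to phase and translation. Its minimum $y_0\in(0,1)$ is fixed by $w(y_0)=u$. Its energy $\mathcal E+\omega N$, with the background subtracted, and its momentum $\mathcal P=\int(|\psi|^2-a^2)\theta'dX$ are

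$$\mathcal E_s=4a^{5/2}\int_{y_0}^1\frac{(1-y^2)\,w\,dy}{y\sqrt{w-u}},\qquad \mathcal P=2a^2\sqrt u\int_{y_0}^1\frac{(1-y^2)\,dy}{y\sqrt{w-u}}. \tag{16}$$

We use the theorem of Lin, as completed by Chiron [18]. For a smooth nonlinearity, a soliton with $0<v<c$ is orbitally stable if $d\mathcal P/dv<0$ and orbitally unstable if $d\mathcal P/dv>0$. The distance is the $H^1\times L^2$ norm of density and phase gradient, modulo translation. Both statements concern only a small neighbourhood of the orbit, where $|\psi|$ stays away from zero. The lack of smoothness of $|\psi|\psi$ at zero is therefore immaterial.

Taking $w$ as the variable in (16),

$$\mathcal P=a^2\sqrt u\int_u^{w_1}\frac{G\,dw}{w\sqrt{w-u}},\qquad G=\frac{(1-y^2)(\beta+\tau^2)}{D},\qquad D=\beta+2\tau^2-\tau^3 .$$

Here $D>0$ and $dw/d\tau=2\tau D/(1-\tau)^3$. We rescale $w$ by $u$, differentiate, and use $G(w_1)=0$. This gives

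$$\frac{d\mathcal P}{dv}=a^{3/2}I(u),\qquad I(u)=\int_u^{w_1}\frac{f(w)\,dw}{\sqrt{w-u}},\qquad f=\frac{dG}{dw}=\frac{n}{2D^3},$$

where

$$n=\tau^3(1-7\tau+4\tau^2)-\beta(2-9\tau+19\tau^2-8\tau^3)-2\beta^2. \tag{17}$$

Extend $f$ by zero beyond $w_1$. Splitting the integral at any $b\in(u,w_1)$ and differentiating gives

$$I'(u)=\int_0^{b-u}\frac{f'(u+z)}{\sqrt z}\,dz-\frac12\int_b^\infty\frac{f(b)-f(w)}{(w-u)^{3/2}}\,dw. \tag{18}$$

### 7.2 At and below the equilibrium density

Let $-1/4<\beta\le0$, so that $|\beta|<\tau^2\le1/4$. Then

$$\frac{d}{d\tau}\frac{n}{\tau^3}=-7+8\tau-\frac{|\beta|}{\tau^4}\big(6-18\tau+19\tau^2-6|\beta|\big)<0,$$

because the bracket exceeds $6-18\tau+13\tau^2\ge1/4$. The ratio $\tau/D$ also decreases. Moreover, $G$ is positive on $(0,w_1)$ and vanishes at $w_1$, so $f$ takes negative values.

We also have $I(0^+)>0$. For $\beta<0$, $G$ vanishes at both ends, so $I(0^+)=\frac12\int_0^{w_1}Gw^{-3/2}dw>0$. For $\beta=0$, we have $f\sim w^{-3/4}/16$ as $w\to0$, so $I(0^+)=+\infty$.

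It follows that $f=\frac12(n/\tau^3)(\tau/D)^3$ is positive and decreasing up to a single zero $w_b$, and negative afterwards. So $I<0$ on $[w_b,w_1)$, and (18) with $b=w_b$ gives $I'<0$ on $(0,w_b)$. Hence $I$ has exactly one zero. Since $I$ is continuous in $\beta$ at fixed $u>0$, this zero varies continuously up to and including $\beta=0$.

### 7.3 Above the equilibrium density

Let $\beta>0$. The cubic multiplying $\beta$ in (17) is at least $2-9\tau+15\tau^2>0$, so $f<0$ for $1/6\le\tau\le1/2$. Differentiating once more gives $f'(w)=(1-\tau)^3m/(4D^5)$, where

$$\begin{aligned}m={}&\beta^2\Big(\frac9\tau-14+6\tau\Big)+\beta\big(24-105\tau+196\tau^2-161\tau^3+48\tau^4\big)\\&-\tau^3\big(6-34\tau+43\tau^2-16\tau^3\big).\end{aligned}$$

Each of the three terms decreases on $(0,1/6]$. For the last one, this follows from $18-136\tau+215\tau^2-96\tau^3\ge31/36$ on that interval. The factor $(1-\tau)^3/D^5$ decreases too, and $m(0^+)=+\infty$.

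If $f\le0$ everywhere, then $I<0$. Otherwise, $f$ is increasing and strictly concave up to a positive global maximum at some $w_m$. It then decreases to a zero $w_b$ and stays negative up to $w_1$. This fixes the shape of $I$:

* On $(0,w_m)$, both terms of (18) with $b=w_m$ decrease in $u$, so $I$ is strictly concave.
* On $[w_m,w_b)$, equation (18) with $b=w_b$ gives $I'<0$.
* On $[w_b,w_1)$, we have $I<0$.

So if $I$ is positive somewhere, it is positive on a single interval and negative outside the closure of that interval.

It remains to find the densities at which this interval occurs. Put $s=1/y=s_0\cos\alpha$ with $s_0=1/y_0$. Then $s^2(w-u)=(s_0^2-s^2)(u+\kappa)$, where

$$\kappa=\frac{2+s+s_0}{(s+s_0)(1+s)^2(1+s_0)^2}\ \ge\ \kappa_0:=\frac1{s_0(1+s_0)^3}.$$

Equation (16) becomes $\mathcal P=2a^2\int_0^{\arccos y_0}(1-y^2)(1+\kappa/u)^{-1/2}d\alpha$. At fixed $a$ we have $s_0\,du/ds_0=-2(u+\kappa_0)$, and so

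$$J:=\frac{s_0\sqrt u}{2a^2}\frac{d\mathcal P}{ds_0}=\int_0^{\arccos y_0}\Big[\frac{2y^2u}{(u+\kappa)^{1/2}}+(1-y^2)\,\kappa\,\frac{\Lambda u-\kappa_0}{(u+\kappa)^{3/2}}\Big]d\alpha,$$

with

$$\Lambda=\frac1{2+s+s_0}+\frac s{1+s}+\frac{s_0}{1+s_0}-1>\frac{s-1}{s+1}.$$

The quantities $J$ and $I$ have opposite signs. There are two cases.

* If $u\ge2\kappa_0$, the integrand is positive, because
$$\frac2{s^2-1}+\frac{s-1}{s+1}-\frac12=\frac{s^2-4s+7}{2(s^2-1)}>0 .$$
Since $u>\beta y_0^2$ and $\kappa_0<y_0^4$, this case includes all sufficiently slow solitons.
* If $u\le2\kappa_0$, the integrand increases strictly with $u$ at fixed $y_0$. Indeed, $u(u+\kappa)^{-3/2}$ increases for $u\le2\kappa$, and the other terms always increase.

At fixed $y_0$, the value $u=w(y_0)$ increases with $\beta$. So if $I\ge0$ for some $y_0$ and $\beta$, then $I>0$ for the same $y_0$ and every smaller positive $\beta$.

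Let $\beta_*$ be the supremum of the $\beta$ for which $I\ge0$ somewhere. It is positive by continuity from $\beta=0$. For an upper bound, $I\ge0$ requires $n>0$ at some $\tau<1/6$. There the first term of (17) is at most $\tau^3(1-19\tau/3)\le\frac14(9/76)^3$, and the cubic multiplying $\beta$ is at least $107/108$. Thus $\beta_*<1/2000$. With $a_*=1+\beta_*$, we have proved:

**Result 4.** *There is a number $a_*\in(1,1.0005)$ such that the solitons with $0<v<c$ on the background density $a^2$ behave as follows.*

| Background | Unstable | Stable |
|---|---|---|
| $3/4<a\le1$ | $0<v<v_c$ | $v_c<v<c$ |
| $1<a<a_*$ | $v_-<v<v_+$ | $0<v<v_-$ and $v_+<v<c$ |
| $a>a_*$ | none | all |

*Here $0<v_c(a)<c$ and $0<v_-(a)<v_+(a)<c$. Moreover, $v_c(a)\to v_c(1)>0$ as $a\to1^-$.*

The window occurs only within about $0.1\%$ of the equilibrium density, which may explain why it was not seen in [14]. The case $a=1$ matters physically, since it is the bulk density of a large droplet.

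## 8. Conclusion

We have parametrized all positive periodic solutions of the augmented GP equation and obtained their conserved quantities. Their stability boundary is the explicit curve (11). A single droplet on a ring can be stable, but no in-phase array of droplets is. The ground state on a ring is determined for all parameters, with the tricritical length (14). The grey solitons change stability once, twice or never, depending on the background density.

Several cases remain open. We have not decided the stability exactly on the thresholds, and we have only bounded $a_*$. Waves with nodes, including the black soliton, are not treated, nor is the case $\delta g\le0$. Periodic waves that carry a current relative to their profile lead to hyperelliptic integrals and would need a different method.
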